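\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Mass}{\mathbf M}
\newcommand{\Flat}{\mathcal F_r}
\newcommand{\DD}{\mathbf D}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\SFF}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}

\title[The boundary trace theorem]{Free-Boundary Almost Minimizing Varifolds:\\ A Short Proof of the Boundary Trace Theorem}
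\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang and Zhu recently described the $k$-varifolds in a compact manifold $M^n$, $2\le k<n$, that are stationary with free boundary and almost minimizing modulo two in small relative annuli. Such a varifold $V$ is integral, its first variation is a normal boundary force $\nu\sigma$ with $\sigma\perp\|V\|$, and the second fundamental form of $\partial M$ has zero trace along the boundary part of $V$. We give a short proof of this theorem in all dimensions and codimensions, with no use of second-order rectifiability or tilt-excess estimates. We bound the first variation of the \emph{boundaries} of approximating cycles and deduce by monotonicity that these boundaries cannot spread out. The argument also shows that $\sigma$ has positive lower $(k-1)$-density $\sigma$-almost everywhere.
\end{abstract}
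\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a compact connected Riemannian manifold with $\partial M\ne\emptyset$, all data being smooth, and fix $2\le k\le n-1$. Min--max theory for relative $k$-cycles produces varifolds that are \emph{stationary with free boundary}: their first variation is zero on vector fields tangent to $\partial M$. This condition does not stop a varifold from lying along a curved boundary. Karpukhin and Stern \cite{KS} found free-boundary minimal surfaces in the unit three-ball that converge to the unit sphere. The boundary curves of these surfaces spread over the sphere, and in the limit they exert a pressure that balances its mean curvature.

Min--max varifolds are also almost minimizing in small annuli. Zhang and Zhu \cite{ZZ} proved that this second property rules out such a pressure in every dimension and codimension. We give a shorter proof of their theorem, which shows directly that the boundaries of suitable approximating cycles cannot spread out. The hypotheses are defined in Section~\ref{sec:prelim}.

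\subsection{Main results}

Write $\nu$ for the outward unit normal of $\partial M$, and put $\SFF_{\partial M}(v,v')=\langle\nabla_v\nu,v'\rangle$ for $v,v'$ tangent to $\partial M$. If $V$ is rectifiable, then $T_xV\subset T_x\partial M$ for $\|V\|$-almost every $x\in\partial M$, so the following definition makes sense.

\begin{definition}
An integral $k$-varifold $V$ in $M$ is \emph{$k$-flat} if $\tr_{T_xV}\SFF_{\partial M}=0$ at $\|V\|$-almost every point $x$ of $\partial M$.
\end{definition}

\begin{theorem}[{Zhang--Zhu \cite[Theorem 1.3]{ZZ}}]\label{thm:main}
Let $2\le k\le n-1$, and let $V$ be a $k$-varifold in $M$ that is stationary with free boundary and almost minimizing modulo two in small relative annuli. Then $V$ is integral and $k$-flat. Moreover, exactly one nonnegative Radon measure $\sigma$ on $\partial M$ satisfies
\begin{equation}\label{eq:force}
 \delta V(X)=\int_{\partial M}\langle X,\nu\rangle\,d\sigma
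\end{equation}
for all smooth vector fields $X$ on $M$, and $\sigma$ is singular with respect to $\|V\|$.
\end{theorem}

We derive the singularity of $\sigma$ from a stronger property, which is not contained in \cite{ZZ}.

\begin{theorem}\label{thm:density}
In Theorem~\ref{thm:main},
\begin{equation}\label{eq:density}
 \liminf_{r\downarrow0}r^{1-k}\sigma(B_r(x))>0
 \quad\text{for $\sigma$-almost every $x$.}
\end{equation}
\end{theorem}

The applications in \cite{ZZ,ZZ2} are unchanged. For example, $\|V\|(\partial M)=0$ whenever $\SFF_{\partial M}$ has nonzero trace on every $k$-plane tangent to $\partial M$.

\subsection{Related work}

Almost minimization is due to Pitts \cite{Pitts}, and its free-boundary form to Li and Zhou \cite{LZ}. In codimension one there is a regularity theory; see \cite{LZ,GLWZ,BLPS}. Li, Parise, and Sarnataro \cite{LPS} obtained the conclusions of Theorem~\ref{thm:main} for limits of stable Neumann Allen--Cahn solutions, using an $L^2$ curvature bound that comes from stability in codimension one.

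Varifolds with free boundary have bounded first variation, by work of Gr\"uter and Jost \cite{GJ}, Edelen \cite{Edelen}, and De~Masi \cite{DeMasi}. De~Masi asked whether the boundary measure is $(k-1)$-rectifiable, and proved this for its part of positive lower $(k-1)$-density \cite[Theorem 1.3]{DeMasi}. For almost minimizing varifolds in a Euclidean domain, Theorem~\ref{thm:density} shows that this part is the whole measure.

The only earlier proof of Theorem~\ref{thm:main} known to us is the one in \cite{ZZ}. It uses Menne's second-order rectifiability theorem \cite{Menne} to cover the boundary part of $V$ by $C^2$ patches and to show that the trace is nonnegative. A Sobolev inequality on $V$ then gives height and tilt decay relative to a patch. Positive trace is excluded by a six-step comparison, which needs coordinates adapted to the patch and a dilation whose Jacobian is exactly affine in time. We use none of these steps, and we do not need De~Masi's first-variation formula.

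Several ideas do come from \cite{ZZ}, and we prove what we use of them. They are the penalized minimizers of Lemma~\ref{lem:comparison}, which have antecedents in \cite{White,MN}, the outward push in Lemma~\ref{lem:out}, and the final cutoff at the centers of the annuli. Composing a boundary-preserving map with an inward push is also an idea of \cite{ZZ}. What is new is to do this for an arbitrary vector field, with only crude Taylor bounds, and to read the outcome as an estimate for the boundary of the cycle.

Finiteness of the free boundary mass of a minimizing current goes back to Gr\"uter \cite{Gruter}. Subsection~\ref{sec:trace} proves an elementary case of the locality of mean curvature \cite{Schatzle,Menne}. It uses a mean value inequality of Michael--Simon type \cite{MS} and an iteration similar to the one in \cite[Lemma 4.3]{ZZ}.

\subsection{Proof strategy and organization}

Section~\ref{sec:prelim} contains the definitions and the usual monotonicity computation. In Section~\ref{sec:comparison} we approximate $V$ by relative cycles $R$ that locally minimize a weighted mass up to a quadratic error. If we ignore the weight, the main estimate is
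\begin{equation}\label{eq:idea}
 \bigl|\delta|\partial R|(X)\bigr|\le C\|X\|_{W^{1,2}(\|R\|)}
 \quad\text{for $X$ tangent to $\partial M$.}
\end{equation}
To prove it, we slide $R$ along $X$ for time $s$, push the result inward by $t$, and close the gap with a strip. The mass of the strip contains the term $st\,\delta|\partial R|(X)$. The first-order terms cancel, and the other second-order terms are $O(s^2\|X\|_{W^{1,2}}^2+t^2)$. Minimality gives \eqref{eq:idea}.

In Section~\ref{sec:boundary} we test \eqref{eq:idea} with radial fields averaged over their centers. This yields a monotonicity formula for $\partial R$ with error $O(\sqrt r)$. Since $\partial R$ has density one, its limit $\sigma$ satisfies \eqref{eq:density} and is singular with respect to $\|V\|$. The trace identity then follows from \eqref{eq:force} with no further use of minimality.

\section{Relative cycles, varifolds, and monotonicity}\label{sec:prelim}

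Chains are flat chains with coefficients in $\mathbb Z_2$. We regard $M$ as a domain in a fixed smooth extension, and $B_r(x)$ denotes the intersection of $M$ with a metric ball of the extension. Open subsets of $M$ are relatively open. A rectifiable chain $T$ has mass $\Mass(T)$, mass measure $\|T\|$, and an associated multiplicity-one varifold $|T|$.

\begin{definition}
A \emph{relative cycle} is a rectifiable $k$-chain $T$ in $M$ of finite mass with $\spt\partial T\subset\partial M$, taken modulo chains supported in $\partial M$. We always use the canonical representative, for which $\|T\|(\partial M)=0$. The relative flat norm is
\[
 \Flat(T)=\inf\{\Mass(A)+\Mass(Q):\spt(T-A-\partial Q)\subset\partial M\}.
\]
\end{definition}

Integral chains give an equivalent model; see \cite[Section 3]{GLWZ}.

\begin{definition}
An \emph{$m$-varifold} $W$ is a Radon measure on the bundle $G_m(M)$ of unoriented $m$-planes, and $\|W\|$ is its projection to $M$. A \emph{weight} is a function $w$ on $M$ with $\|w-1\|_{C^2}\le\frac12$. We set
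\[
 \Mass_w(T)=\int w\,d\|T\|,\qquad
 \delta_wW(X)=\int\bigl(w\diver_PX+\langle\nabla w,X\rangle\bigr)\,dW(x,P),
\]
and $\delta W=\delta_1W$. A smooth field is \emph{admissible} in an open set if it has compact support there and is tangent to $\partial M$. The varifold $W$ is \emph{stationary with free boundary} in that set if $\delta W$ vanishes on all admissible fields.
\end{definition}

\begin{definition}\label{def:am}
An \emph{$\eta$-path in $A\subset M$ from $T$} is a finite sequence of relative cycles $T=T^0,\dots,T^N$ such that
\[
 \spt(T^j-T)\subset A,\qquad \Flat(T^j-T^{j-1})\le\eta,\qquad \Mass(T^j)\le\Mass(T)+\eta .
\]
A $k$-varifold $V$ is \emph{almost minimizing modulo two} in an open set $U$ if the following holds for each $\eps>0$. There are $\eta>0$ and a relative cycle $T$, with $|T|$ within $\eps$ of $V$ in the bounded Lipschitz distance, such that every $\eta$-path in $U$ from $T$ ends at a cycle of mass at least $\Mass(T)-\eps$. We say that $V$ is almost minimizing \emph{in small relative annuli} if each $p\in M$ has an $r_p>0$ such that this holds for $U=B_r(p)\setminus\overline B_s(p)$ whenever $0<s<r<r_p$.
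\end{definition}

We freely use the area, slicing, and homotopy formulas, approximate tangent planes, and differentiation of measures \cite{Federer,Simon}. Beyond these, the proof uses three classical results.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
\item\label{F1} A sequence of relative cycles with bounded masses has a subsequence that converges in $\Flat$ to a relative cycle. Mass in an open set is lower semicontinuous under this convergence, and under ordinary flat convergence of chains \cite{Fleming}, \cite[Section 2]{LMN}.
\item\label{F2} A flat chain modulo two of finite mass is rectifiable \cite{Fleming}.
\item\label{F3} In an open subset of a Riemannian manifold without boundary, a sequence of integral varifolds with locally uniformly bounded masses and first variations has a subsequence that converges to an integral varifold. This is \cite[Theorem 6.4]{Allard} after an isometric embedding.
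\end{enumerate}

A \emph{coordinate ball} is a set $B=M\cap\{|x|<a\}$ whose closure lies in a chart of one of two kinds. Either the chart misses $\partial M$, or it consists of Fermi coordinates centered on $\partial M$. In the second case $M=\{x_n\ge0\}$, the function $\rho=x_n$ is the distance to $\partial M$, and we extend the normal by $\nu=-\nabla\rho=-e_n$. Sums of points and vectors, and the derivative $D$, refer to the chart.

Fix a smooth nonincreasing function $\gamma$ with $\gamma=1$ on $[0,2]$ and $\gamma=0$ on $[3,\infty)$. For $x\in B$ define
\[
 u_{x,r}(y)=\gamma\bigl(|y-x|_{g(x)}/r\bigr),\qquad X_{x,r}(y)=u_{x,r}(y)\,(y-x).
\]
In estimates involving these objects, $x$ ranges over a compact subset of $B$ and $r$ is small depending on that subset. Then $\mathbf 1_{B_r(x)}\le u_{x,r}\le\mathbf 1_{B_{4r}(x)}$. The field $X_{x,r}$ is admissible if $x\in\partial M$ or if $B_{4r}(x)$ misses $\partial M$. Constants may depend on the chart and the compact subset, but not on the weight.

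\begin{lemma}\label{lem:mono}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For every weight $w$ and every $m$-plane $P$,
\[
 (m-Cr)u_{x,r}-(1+Cr)\,r\partial_ru_{x,r}\le\diver_PX_{x,r}+\langle\nabla\log w,X_{x,r}\rangle .
\]
\item Let $A\ge0$, $\alpha>0$, and $r_0\le1$. If a $C^1$ function $I\ge0$ satisfies
\[
 (m-Cr)I-(1+Cr)\,rI'\le Ar^{m+\alpha}\quad\text{on }(0,r_0],
\]
then $s^{-m}I(s)\le C'\bigl(r^{-m}I(r)+Ar^\alpha\bigr)$ for $0<s<r\le r_0$, where $C'=C'(C,m,\alpha)$.
\item If $W$ is a $k$-varifold and $\delta_wW$ vanishes on the fields admissible in $B$, then $\|W\|(B_r(x))\le C\|W\|(B)\,r^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $B_{4r}(x)$ we have $\diver_P(y-x)=m+O(r)$ and $g(y)=g(x)+O(r)$. The second fact gives $|\nabla u_{x,r}|\,|y-x|\le(1+Cr)\,r\partial_ru_{x,r}$, with norms taken in $g(y)$. The product rule now yields (i).

In (ii), divide by $1+Cr$ and put $c=(m+1)C$. Then $(e^{cr}r^{-m}I)'\ge-e^{cr}Ar^{\alpha-1}$, and we integrate.

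For (iii), integrate (i) against $wW$ and apply (ii) to $I(r)=\int u_{x,r}w\,d\|W\|$ with $A=0$. This proves the bound when $x\in\partial M$, and when $x$ is at a definite distance from $\partial M$. Otherwise let $x'$ be the nearest boundary point. If $r\ge\rho(x)/4$, use $B_r(x)\subset B_{5r}(x')$. For smaller radii, apply (ii) with $r_0=\rho(x)/4$ and use the bound just obtained for $B_{\rho(x)}(x)$.
\end{proof}

\section{Comparison cycles and integrality}\label{sec:comparison}

From here until Subsection~\ref{sec:global}, $V$ is stationary with free boundary and almost minimizing modulo two in an open set $U$, and $B$ is a coordinate ball with $\overline B\subset U$. We write $\mu=\|V\|$, and admissible means admissible in $B$. Constants $C$ may also depend on $\mu(M)$ and on a fixed cutoff function. They never depend on the index $i$ or on the test field $X$.

\begin{proposition}\label{prop:integral}
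The varifold $V$ is integral in $B$. There is a nonnegative Radon measure $\sigma$ on $B\cap\partial M$ such that \eqref{eq:force} holds for all smooth $X$ with compact support in $B$.
\end{proposition}

We construct the comparison cycles, study their boundaries, and then pass to the limit.

\subsection{Comparison cycles}

For rectifiable chains $S$ and $R$, put
\[
 \DD(S,R)=\sup\Bigl\{\int f\,d(\|S\|-\|R\|):\|f\|_{C^1(M)}\le1\Bigr\}.
\]

\begin{lemma}\label{lem:comparison}
There are relative cycles $R_i$ with $\|R_i\|\rightharpoonup\mu$ on $M$, weights $w_i\to1$ in $C^2$, and numbers $\eta_i>0$ such that
\begin{equation}\label{eq:min}
 \Mass_{w_i}(R_i)\le\Mass_{w_i}(S)+\DD(S,R_i)^2
\end{equation}
for every relative cycle $S$ with $\spt(S-R_i)\subset\overline B$ and $\Flat(S-R_i)\le\eta_i$.
\end{lemma}

\begin{proof}
Choose smooth functions $\varphi_1,\varphi_2,\dots$ with dense span in $C(M)$ and $\|\varphi_j\|_{C^2}\le2^{-j}$. For a signed measure $\beta$, let $[\beta]^2=\sum_j(\int\varphi_j\,d\beta)^2$. Fix a large $i$, and take $T$ and $\eta\le1$ from Definition~\ref{def:am} with $\eps=i^{-2}$. Let $\mathcal C$ be the set of endpoints of $\eta$-paths in $\overline B$ from $T$. The functional
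\[
 F(\beta)=\beta(M)+i^{-1}\bigl[\beta-\|T\|\bigr]^2
\]
is weakly continuous on bounded sets of measures.

Take a sequence $S_l$ that minimizes $F(\|S\|)$ over $\mathcal C$. By \ref{F1} we may assume that $S_l\to R$ in $\Flat$ and $\|S_l\|\rightharpoonup\beta_0\ge\|R\|$, and that $\spt(R-T)\subset\overline B$. Appending $R$ to a path that ends at $S_l$, with $l$ large, shows that $R\in\mathcal C$. Put
\[
 w=1+\frac2i\sum_j\varphi_j\int\varphi_j\,d(\|R\|-\|T\|).
\]
Then $\|w-1\|_{C^2}\le C/i$, so $w$ is a weight. For every measure $\beta$,
\begin{equation}\label{eq:expand}
 F(\beta)-F(\|R\|)=\int w\,d(\beta-\|R\|)+i^{-1}\bigl[\beta-\|R\|\bigr]^2 .
\end{equation}
The choice $\beta=\beta_0$ gives $F(\|R\|)\le F(\beta_0)$, so $R$ is a minimizer. Together with almost minimization, this yields
\[
 \Mass(T)-i^{-2}+i^{-1}\bigl[\|R\|-\|T\|\bigr]^2\le F(\|R\|)\le\Mass(T).
\]
Thus $[\|R\|-\|T\|]^2\le1/i$, and the cycles $R_i=R$ satisfy $\|R_i\|\rightharpoonup\mu$.

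Set $w_i=w$ and $\eta_i=\eta$, and let $S$ be as in the statement. If $\Mass(S)\le\Mass(T)$, then $S\in\mathcal C$. If not, then $F(\|S\|)>\Mass(T)$. In both cases $F(\|S\|)\ge F(\|R\|)$, and \eqref{eq:expand} gives \eqref{eq:min}.
\end{proof}

We estimate competitors with two standard bounds. Let $Z$ be a smooth field with compact support in $B$, and let $\Phi=\id+tZ$ with $|t|$ small depending on $Z$. Let $S$ be a rectifiable $m$-chain such that $\Phi(x)\in M$ for $\|S\|$-almost every $x$. Since $\Phi$ is injective, the area formula and Taylor's formula in the variables $(tZ,tDZ)$ give
\begin{align}
 \bigl|\Mass_w(\Phi_\#S)-\Mass_w(S)-t\,\delta_w|S|(Z)\bigr|
 &\le Ct^2\int(|Z|^2+|DZ|^2)\,d\|S\|,\label{eq:taylor2}\\
 \Bigl|\int f\,d|\Phi_\#S|-\int f\,d|S|\Bigr|
 &\le C|t|\,\|f\|_{C^1}\int(|Z|+|DZ|)\,d\|S\|\label{eq:taylor1}
\end{align}
for every weight $w$ and every $f\in C^1(G_m(M))$. Here $C$ depends only on the chart. In particular, \eqref{eq:taylor1} bounds $\DD(\Phi_\#S,S)$.

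Suppose next that a Lipschitz map $\Phi:B\to B$ is the identity outside a compact set and sends $B\cap\partial M$ into itself. The homotopy formula for the affine homotopy gives
\[
 \Flat(\Phi_\#R_i-R_i)\le C(1+\Lip\Phi)^k\sup|\Phi-\id| .
\]
So \eqref{eq:min} applies to $\Phi_\#R_i$ when the right side is small. Take $\Phi=\id+sX$ with $X$ admissible, and let $s\to0$ from both sides. By \eqref{eq:taylor2} and \eqref{eq:taylor1},
\begin{equation}\label{eq:stat}
 \delta_{w_i}|R_i|(X)=0\quad\text{for every admissible $X$.}
\end{equation}

\subsection{The boundary of a comparison cycle}

In this subsection $B$ is centered on $\partial M$. We fix $i$ and write $R=R_i$ and $w=w_i$.

\begin{lemma}\label{lem:out}
For almost every smaller concentric coordinate ball $B'$, the chain $\partial(R\res B')$ is rectifiable and has finite mass. Hence $\partial R$ defines a rectifiable $(k-1)$-varifold $\Gamma_i$ of multiplicity one in $B$, carried by $\partial M$. The measure $\sigma_i=w\|\Gamma_i\|$ satisfies
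\begin{equation}\label{eq:out}
 \int\phi\,d\sigma_i\le\delta_w|R|(\phi\nu)\quad\text{for }0\le\phi\in C_c^\infty(B).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: Pushing outward.}
For small $t>0$, let $E_t=\{x\in B:\rho\le t\phi\}$ and $m(t)=\int_{E_t}w\,d\|R\|$. Since $\|R\|(\partial M)=0$, we have $m(t)\to0$ as $t\to0$. The Lipschitz map $\id+\min\{t\phi,\rho\}\nu$ fixes $\partial M$ and sends $E_t$ into $\partial M$. It therefore takes $R$ to the relative cycle
\[
 S=(\id+t\phi\nu)_\#\bigl(R\res(M\setminus E_t)\bigr).
\]
By \eqref{eq:taylor2} and \eqref{eq:taylor1}, we have $\DD(S,R)\le C(t+m(t))$ and
\[
 \Mass_w(S)\le\Mass_w(R)-m(t)+t\,\delta_w|R|(\phi\nu)+C\bigl(tm(t)+t^2\bigr).
\]
So \eqref{eq:min} gives $m(t)\le t\,\delta_w|R|(\phi\nu)+C(t^2+m(t)^2)$. Absorbing the last term shows that $m(t)=O(t)$, and then
\begin{equation}\label{eq:collar}
 \limsup_{t\downarrow0}m(t)/t\le\delta_w|R|(\phi\nu).
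\end{equation}

\textbf{Step 2: Slicing.}
Let $B'=M\cap\{|x|<b\}$, where $b$ is a point of differentiability of the monotone function $b\mapsto\|R\|(\{|x|<b\})$. Put $f=\min\{\rho,b-|x|\}$ on $B'$ and $f=0$ elsewhere. The choice of $b$ and \eqref{eq:collar}, applied with $\phi=1$ on $B'$, give $\|R\|(\{0<f<t\})=O(t)$. By the slicing inequality, the slices $A_s=\partial(R\res\{f>s\})$ have bounded mass along some sequence $s\downarrow0$. As $s\downarrow0$ they converge to $\partial(R\res B')$ in the flat norm. This chain therefore has finite mass by \ref{F1}, and it is rectifiable by \ref{F2}. It differs from $\partial R$ by a chain supported outside $B'$, so $\Gamma_i$ is well defined.

Given $\phi$, choose $B'\supset\spt\phi$. For small $t$ we have $f=\rho$, and hence $|\nabla f|=1$, on the open set $\{f<t\phi\}$. Slicing gives
\[
 \frac{m(t)}t\ge\frac1t\int_0^\infty\!\!\int_{\{t\phi>s\}}w\,d\|A_s\|\,ds
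 =\int_0^\infty\!\!\int_{\{\phi>\tau\}}w\,d\|A_{t\tau}\|\,d\tau .
\]
By Fatou's lemma and lower semicontinuity, the lower limit of the right side is at least $\int_0^\infty\sigma_i(\{\phi>\tau\})\,d\tau=\int\phi\,d\sigma_i$. Now \eqref{eq:out} follows from \eqref{eq:collar}.
\end{proof}

The next lemma contains the main estimate of the paper.

\begin{lemma}\label{lem:in}
For every smooth field $X$ with compact support in $B$,
\begin{equation}\label{eq:forcei}
 \delta_{w_i}|R_i|(X)=\int\langle X,\nu\rangle\,d\sigma_i .
\end{equation}
For every compact $K\subset B$ there is a constant $C$, independent of $i$, such that every admissible $X$ supported in $K$ satisfies
\begin{equation}\label{eq:key}
 |\delta_{w_i}\Gamma_i(X)|\le C\Bigl(\int(|X|^2+|DX|^2)\,d\|R_i\|\Bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: Pushing inward.}
Fix $0\le\phi\in C_c^\infty(B)$ and an admissible field $X$, and choose $B'$ as in Lemma~\ref{lem:out} containing both supports. For small $|s|$, let $S=(\id+sX)_\#R$ and $S'=S\res B'$. Then $\partial S'$ is rectifiable and has finite mass. Put
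\[
 G(S)=\int\phi w\,d\|\partial S'\|-\delta_w|S|(\phi\nu),\qquad
 L=1+\Mass(S)+\int\phi w\,d\|\partial S'\| .
\]
Let $H(\tau,x)=x-\tau\phi(x)\nu$. For small $t\ge0$ define
\[
 S_t=H(t,\cdot)_\#S+H_\#([0,t]\times\partial S').
\]
The homotopy formula gives $S_t-S=\partial H_\#([0,t]\times S')$. Thus $S_t$ is a relative cycle, $\spt(S_t-R)\subset\overline B$, and $\Flat(S_t-R)\to0$ as $(s,t)\to0$.

Since $|\partial_\tau H|=\phi$, the strip $H_\#([0,t]\times\partial S')$ has weighted mass at most $(t+Ct^2)\int\phi w\,d\|\partial S'\|$. Applying \eqref{eq:taylor2} and \eqref{eq:taylor1} to the other summand of $S_t$, we obtain
\[
 \Mass_w(S_t)\le\Mass_w(S)+tG(S)+CLt^2,\qquad \DD(S_t,S)\le CLt .
\]
For all small $|s|$ and $t\ge0$, inequality \eqref{eq:min} therefore gives
\begin{equation}\label{eq:master}
 0\le\Mass_w(S)-\Mass_w(R)+2\DD(S,R)^2+tG(S)+CL^2t^2 .
\end{equation}

\textbf{Step 2: First order.}
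Taking $s=0$ and $t\downarrow0$ in \eqref{eq:master} gives $G(R)\ge0$. By \eqref{eq:out}, $G(R)=0$. This is \eqref{eq:forcei} for the field $\phi\nu$. Such fields and the admissible fields span all smooth fields with compact support in $B$, so \eqref{eq:forcei} follows from \eqref{eq:stat}.

\textbf{Step 3: Second order.}
Choose $\phi$, depending only on $K$, with $\phi=1$ on $K$, and let $\spt X\subset K$. Since $\int\phi\,d\sigma_i=\delta_w|R|(\phi\nu)\le C$, we have $L\le C$ for small $|s|$. Let $N>0$ be any number with $N^2\ge\int(|X|^2+|DX|^2)\,d\|R\|$. By \eqref{eq:taylor2}, \eqref{eq:taylor1}, \eqref{eq:stat}, and Cauchy--Schwarz,
\[
 \Mass_w(S)-\Mass_w(R)+2\DD(S,R)^2\le CN^2s^2 .
\]
To estimate $G(S)=G(S)-G(R)$, apply \eqref{eq:taylor2} to $\partial(R\res B')$, recalling that $\phi=1$ on $\spt X$. Then apply \eqref{eq:taylor1} to $R$ with $f=w\diver_P(\phi\nu)+\langle\nabla w,\phi\nu\rangle$. The result is
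\[
 G(S)\le s\,\delta_w\Gamma_i(X)+CN|s|+o(|s|)\qquad(s\to0),
\]
where only the last term may depend on $i$ and $X$ in an uncontrolled way. In \eqref{eq:master} take $t=N|s|$, and choose the sign of $s$ so that $s\,\delta_w\Gamma_i(X)\le0$. Then
\[
 Ns^2\,|\delta_w\Gamma_i(X)|\le CN^2s^2+o(s^2).
\]
Divide by $Ns^2$ and let $s\to0$ with $i$ and $X$ fixed. This proves \eqref{eq:key}.
\end{proof}

\subsection{The limit varifold}

\begin{proof}[Proof of Proposition~\ref{prop:integral}]
If $B$ misses $\partial M$, then \eqref{eq:forcei} holds with $\sigma_i=0$, by \eqref{eq:stat}. Otherwise the measures $\sigma_i$ are locally uniformly bounded, by \eqref{eq:out}. Applying \eqref{eq:forcei} to $X/w_i$ gives
\[
 \bigl|\delta|R_i|(X)\bigr|\le C\int|X|\,d(\sigma_i+\|R_i\|).
\]
We may therefore use \ref{F3} in the extension of $M$. Along a subsequence, which we keep from now on, $|R_i|\to W$ and $\sigma_i\rightharpoonup\sigma$ in $B$, with $W$ integral. In $B$ we have $\|W\|=\mu$ and $\delta W(X)=\int\langle X,\nu\rangle\,d\sigma$. It remains to show that $V=W$ there.

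Disintegrate $V$ over $\mu$ into probability measures $V_x$ on planes, and put $\Pi(x)=\int\pi_P\,dV_x(P)$, where $\pi_P$ is the orthogonal projection onto $P$. For $\mu$-almost every $x\in B$, the point $x$ is a Lebesgue point of $\Pi$, and $\mu$ has the approximate tangent plane $Q=T_xW$ at $x$, with $Q\subset T_x\partial M$ if $x\in\partial M$. Fix such a point and let $\Lambda=\id-\pi_Q$. For small $r$, the field $Z(y)=u_{x,r}(y)\Lambda(y-x)$ is admissible, and on $B_{4r}(x)$
\[
 \diver_PZ=u_{x,r}\tr(\pi_P\Lambda)+O\bigl(r+|\Lambda(y-x)|/r\bigr).
\]
The error has integral $o(r^k)$, because $Q$ is the approximate tangent plane. Hence
\[
 0=\delta V(Z)=\tr(\Pi(x)\Lambda)\int u_{x,r}\,d\mu+o(r^k).
\]
Since $\mu$ has positive density at $x$, it follows that $\int\tr(\pi_P\Lambda)\,dV_x(P)=0$. The integrand equals $|\Lambda\pi_P|^2$ and vanishes only for $P=Q$. Thus $V_x$ is the Dirac mass at $T_xW$, and $V=W$ in $B$.
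\end{proof}

\section{The boundary measure and the trace}\label{sec:boundary}

We first prove a local statement in a coordinate ball $B$ centered on $\partial M$, with the notation of Section~\ref{sec:comparison}. We then apply it in small annuli.

\begin{proposition}\label{prop:local}
The measure $\sigma$ of Proposition~\ref{prop:integral} has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item It satisfies \eqref{eq:density} in $B$ and is singular with respect to $\mu$.
\item For $\mu$-almost every $p\in B\cap\partial M$, we have $\tr_{T_pV}\SFF_{\partial M}=0$.
\end{enumerate}
\end{proposition}

\subsection{Density of the boundary measure}

\begin{proof}[Proof of Proposition~\ref{prop:local}\textup{(i)}]
Apply Lemma~\ref{lem:mono}(iii) to $|R_i|$, and then test \eqref{eq:forcei} with $u_{x,r}\nu$. For $x$ in a compact subset of $B$, this gives
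\begin{equation}\label{eq:growth}
 \|R_i\|(B_r(x))\le Cr^k,\qquad \sigma_i(B_r(x))\le Cr^{k-1}.
\end{equation}
Fix an open set $O\Subset B$ and a function $f\in C_c(O)$ with $0\le f\le1$. The constants below, and the range of $r$, do not depend on $f$ or $i$. Define
\[
 Y_r=\int f(x)\,X_{x,r}\,d\sigma_i(x),\qquad
 I_i(r)=\iint f(x)\,u_{x,r}(y)\,d\sigma_i(y)\,d\sigma_i(x).
\]
Since $\sigma_i$ is carried by $\partial M$, the field $Y_r$ is admissible. Its support lies in a fixed compact subset of $B$, and
\[
 |Y_r(y)|+|DY_r(y)|\le C\sigma_i(O\cap B_{4r}(y))\le Cr^{k-1}.
\]
By Fubini's theorem and \eqref{eq:growth},
\[
 \int(|Y_r|^2+|DY_r|^2)\,d\|R_i\|\le Cr^{k-1}\int_O\|R_i\|(B_{4r}(x))\,d\sigma_i(x)\le Cr^{2k-1}.
\]
Take $m=k-1$ in Lemma~\ref{lem:mono}(i). Integrate it against $w_i\Gamma_i$ in $(y,P)$ and against $f\sigma_i$ in $x$. With \eqref{eq:key}, this gives
\[
 (k-1-Cr)I_i-(1+Cr)\,rI_i'\le\delta_{w_i}\Gamma_i(Y_r)\le Cr^{k-1/2}.
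\]
Lemma~\ref{lem:mono}(ii) with $\alpha=\frac12$ now yields
\[
 s^{1-k}I_i(s)\le Cr^{1-k}I_i(r)+C\sqrt r\qquad(0<s<r).
\]
The varifold $\Gamma_i$ has density one almost everywhere, and $w_i\ge\frac12$. Letting $s\to0$ and using Fatou's lemma, we obtain
\[
 \int f\,d\sigma_i\le Cr^{1-k}I_i(r)+C\sqrt r .
\]
The integrand of $I_i(r)$ is continuous and has compact support in $B\times B$. We may therefore let $i\to\infty$, and we find a constant $C_0$ such that
\[
 \int f\,d\sigma\le C_0\int f(x)\,\frac{\sigma(B_{4r}(x))}{r^{k-1}}\,d\sigma(x)+C_0\sqrt r .
\]
By approximation in $L^1(\sigma)$, this holds for all Borel functions $f:O\to[0,1]$. Take the indicator of
\[
 O_r=\{x\in O:2C_0\,\sigma(B_{4r}(x))\le r^{k-1}\}.
\]
Then $\sigma(O_r)\le2C_0\sqrt r$. By the Borel--Cantelli lemma, $\sigma$-almost every point of $O$ lies in only finitely many of the sets $O_{2^{-j}}$. This proves \eqref{eq:density} in $O$, and hence in $B$.

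By Lemma~\ref{lem:mono}(iii), $\mu(B_r(x))\le Cr^k$. Thus $\sigma(B_r(x))/\mu(B_r(x))\to\infty$ for $\sigma$-almost every $x$. The set of points where this happens is $\mu$-null, so $\sigma\perp\mu$.
\end{proof}

\subsection{The trace identity}\label{sec:trace}

We now use only that $V$ is integral and satisfies \eqref{eq:force} with $\sigma\ge0$ and $\sigma\perp\mu$. Write $\diver_V$ and $\nabla_V$ for the divergence and gradient along $T_yV$. Since $\sigma\ge0$, the distance $\rho$ obeys a mean value inequality up to the boundary.

\begin{lemma}\label{lem:mean}
Let $x$ range over the points of a compact subset of $B$ at which $\mu$ has density at least one. Then, for small $r$,
\[
 \rho(x)\le Cr^{-k}\int_{B_{4r}(x)}\rho\,d\mu+Cr^2 .
\]
\end{lemma}

\begin{proof}
Put $\psi(y)=\int_{|y-x|_{g(x)}}^\infty\tau\gamma(\tau/r)\,d\tau$. This function is smooth and supported in $B_{4r}(x)$. It satisfies $0\le\psi\le Cr^2$ and $\nabla\psi=-X_{x,r}+O(r^2)$. Recall that $\mu(B_{4r}(x))\le Cr^k$. The field $\rho X_{x,r}$ vanishes on $\partial M$, so $\delta V(\rho X_{x,r})=0$. Hence
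\[
 \int\rho\diver_VX_{x,r}\,d\mu=-\int\langle\nabla_V\rho,X_{x,r}\rangle\,d\mu
 =\delta V(\psi\nabla\rho)+O(r^{k+2})\le Cr^{k+2},
\]
because $\delta V(\psi\nabla\rho)=-\int\psi\,d\sigma\le0$. Multiply Lemma~\ref{lem:mono}(i), with $w=1$, by $\rho$ and integrate against $V$. We find that $I(r)=\int\rho\,u_{x,r}\,d\mu$ satisfies the hypothesis of Lemma~\ref{lem:mono}(ii) with $m=k$ and $\alpha=2$. Let $s\to0$ in its conclusion and use the density bound at $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}\textup{(ii)}]
Put $h=\diver_V\nu$. For $\mu$-almost every $p\in B\cap\partial M$, the point $p$ is a Lebesgue point of $h$ with $h(p)=\tr_{T_pV}\SFF_{\partial M}$, the density of $\mu$ at $p$ is positive and finite, and
\[
 \mu(B_r(p)\setminus\partial M)=o(r^k),\qquad\sigma(B_r(p))=o(r^k).
\]
The last property comes from $\sigma\perp\mu$. Fix such a point, and let $a(r)$ be the $\mu$-essential supremum of $\rho/r^2$ on $B_r(p)$. Since $\rho=0$ on $\partial M$, Lemma~\ref{lem:mean} gives, for all small $r$,
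\[
 a(r)\le Cr^{-k}\mu(B_{5r}(p)\setminus\partial M)\,a(5r)+C\le\tfrac12a(5r)+C .
\]
By iteration, $a(r)$ stays bounded as $r\to0$. Consequently
\[
 \int_{B_r(p)}\rho\,d\mu\le a(r)\,r^2\mu(B_r(p)\setminus\partial M)=o(r^{k+2}).
\]
Let $u=u_{p,r}$, and test \eqref{eq:force} with $u\nu+\rho\nabla u$. Since $\nu=-\nabla\rho$, the cross terms in the divergence cancel, and
\[
 \int uh\,d\mu=\int u\,d\sigma-\int\rho\diver_V\nabla u\,d\mu .
\]
As $|\nabla^2u|\le Cr^{-2}$, the right side is $o(r^k)$. The left side is $h(p)\int u\,d\mu+o(r^k)$, and $\mu$ has positive density at $p$. Hence $h(p)=0$.
\end{proof}

\subsection{The global statements}\label{sec:global}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:density}]
Cover $M$ by finitely many balls $B_{r_p}(p)$, with $r_p$ as in Definition~\ref{def:am}, and let $E$ be the set of their centers. Every point of $M\setminus E$ lies in an annulus in which $V$ is almost minimizing. So $M\setminus E$ is covered by countably many coordinate balls to which Proposition~\ref{prop:integral} applies, and Proposition~\ref{prop:local} applies to those that meet $\partial M$. The local measures agree on overlaps, since each is determined by $\int\phi\,d\sigma=\delta V(\phi\nu)$. They define a Radon measure $\sigma$ on $\partial M\setminus E$ that satisfies \eqref{eq:density} and is singular with respect to $\|V\|$. Set $\sigma(E)=0$.

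By Lemma~\ref{lem:mono}(iii), $\|V\|(B_r(p))\le Cr^k$ for $p\in E$. In particular $\|V\|(E)=0$, so $V$ is integral and $k$-flat on all of $M$. Choose cutoffs $0\le\chi_r\le1$ that equal one near $E$, are supported within distance $r$ of $E$, and satisfy $|\nabla\chi_r|\le C/r$. For every smooth field $X$ we have $\delta V(\chi_rX)=O(r^{k-1})$. Since $k\ge2$,
\[
 \delta V(X)=\lim_{r\downarrow0}\int(1-\chi_r)\langle X,\nu\rangle\,d\sigma .
\]
If $X=\nu$ on $\partial M$, Fatou's lemma shows that $\sigma$ is finite. Dominated convergence then gives \eqref{eq:force} for every $X$. Testing with the fields $\phi\nu$ proves uniqueness.
\end{proof}

\begin{remark}
Almost minimization in $U$ already implies stationarity with free boundary in $U$; compare \cite[Proposition 3.21]{LZ}. Indeed, if $\delta V(X)<0$ for an admissible $X$, then over a fixed short time the flow of $X$ lowers the mass of every cycle close to $V$ monotonically and by a definite amount. Propositions~\ref{prop:integral} and~\ref{prop:local} therefore also give the local theorem \cite[Theorem 1.4]{ZZ}.
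\end{remark}

\end{document}
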